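\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cN}{{\sf N}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Effective controls for marked bases]{Effective controls for marked bases over Noetherian reduction structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial reduction, marked basis, S-polynomial, undecidability}
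\subjclass[2020]{13P10, 03D35, 68Q42}

\begin{document}

\begin{abstract}
Ceria, Mora and Roggero proved, non-constructively, that over every weakly noetherian reduction structure finitely many reductions suffice to recognize the marked bases. They left open the conjecture that the S-polynomials suffice. We determine, for each number $n$ of variables and over every field, whether their theorem can be made effective. The conjecture is true for $n=1$ and false for all $n\geq2$. For $n=2$ it is enough to reduce the products of the marked polynomials by the terms of degree at most $d^3+2d^2$, where $d$ bounds the degrees of heads and tails. For $n\geq3$ no algorithm recognizes marked bases, so no sufficient finite set of reductions can be computed. This holds already for noetherian structures with disjoint cones and multiplicative variables over a monomial ideal of dimension one, while in dimension zero the problem is decidable.
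\end{abstract}

\maketitle

\section{Introduction}

In the work of Janet \cite{Jan} and of Buchberger \cite{Bu} a term order performs two tasks. It makes reduction terminate, and it allows one to recognize a basis by means of finitely many reductions known in advance. Reeves and Sturmfels \cite{RS} showed that a term order cannot be avoided in the first task if every term is allowed as a multiplier. It can be avoided once the multipliers are restricted, and this is the starting point of the theory of marked bases and of its applications to Hilbert schemes \cite{CR,LR}.

The \emph{reduction structures} of Ceria, Mora and Roggero \cite{CMR} are a common setting for such restricted reductions. For the second task, their general result is that every weakly noetherian structure has a finite set of reductions, or \emph{controls}, which characterizes its marked bases \cite[Theorem 7.7 and Corollary A.3]{CMR}. The proof relies on Hilbert's Basis Theorem and does not exhibit the controls. They find explicit ones, all coming from S-polynomials, for two classes of structures carrying an order compatible with multiplication \cite[Corollary 8.3 and Theorem 10.6]{CMR}. In \cite[Remark 7.8]{CMR} they state, as an open conjecture, that the S-polynomials could suffice in general.

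Later, Bertone and Cioffi \cite{BC} gave a Buchberger criterion for border structures ordered by degree, and Bertone and Bovero \cite{BB} treated homogeneous border bases on infinite order ideals. Chenavier and Lucas \cite{CL} related involutive divisions to rewriting strategies. To our knowledge, both the conjecture and the existence of any effective test for a general structure have remained open.

The aim of this paper is to settle both questions. Let $n$ be the number of variables and let $d$ bound the degrees of heads and tails. Over every field we prove the following.
\begin{itemize}
\item The S-polynomials suffice for all weakly noetherian structures if and only if $n=1$. The counterexample for $n=2$ consists of four homogeneous binomials and two terms (Proposition \ref{one} and Theorem \ref{counter}).
\item For $n=2$, with no further hypothesis, the multipliers of degree at most $d^3+2d^2$ give a sufficient set of controls (Theorem \ref{two}). There is also an explicit bound, for every $n$, when the ideal of the heads has dimension zero (Proposition \ref{zero}).
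\item For every $n\geq3$ it is undecidable whether a marked set over a noetherian structure is a marked basis, even if the structure has disjoint cones and multiplicative variables and the ideal of the heads has dimension one (Theorem \ref{main}).
\end{itemize}
So the finiteness theorem of \cite{CMR} has an effective form exactly when $n\leq2$, and the last result is optimal both in the number of variables and in the dimension. Termination is not the obstacle: in all the structures we construct, every reduction terminates and its result is unique.

Other questions on the supports of the polynomials of an ideal have been studied without a reduction at hand. Buchacher, Kauers and Pogudin \cite{BKP} compute the separated polynomials of a bivariate ideal; as they do, we treat separately a principal and a zero-dimensional part. Boege, Hofer and Kahle \cite{BHK} proved, through Hilbert's tenth problem, that containing a trinomial is undecidable over $\mathbb Q$. Our undecidability proof takes a different route. It borrows the coding of counter machines by Collatz-type maps from Minsky and Conway \cite{Min,Con}, and the Euler tour of a tree of configurations from Lange, McKenzie and Tapp \cite{LMT}.

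After fixing the notation (Section \ref{secnot}), we discuss S-polynomials (Section \ref{secS}) and the cases with effective controls (Section \ref{sectwo}). We then prove undecidability, first for modules (Section \ref{secmod}) and next for ideals in three variables (Section \ref{secthree}). Section \ref{secred} deals with reduced tails.

\section{Notations}\label{secnot}

We follow \cite{CMR}, whose statements are quoted with the numbering of the arXiv version. Let $A$ be a field, $\PP=A[x_1,\dots,x_n]$, $\TT$ the set of terms and $\TT[\mu]$ the set of terms in a subset $\mu$ of the variables. We write $\langle V\rangle$ for the $A$-span of $V$. For a semigroup ideal $J\subseteq\TT$ we set $\cN(J)=\TT\setminus J$.

\begin{definition}[\cite{CMR}]
A \emph{reduction structure} (RS) $\JJ=(M,\lambda,\tau)$ consists of a finite nonempty set $M$ of terms, the \emph{heads}, generating a semigroup ideal $J$, and, for each $x^\alpha\in M$, of
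\begin{itemize}
\item an order ideal $\tau_\alpha$, such that the sets $\cone(x^\alpha)=x^\alpha\tau_\alpha$ cover $J$;
\item a finite \emph{tail set} $\lambda_\alpha\subseteq\TT\setminus\cone(x^\alpha)$.
\end{itemize}
A \emph{marked set} on $\JJ$ is a family $\FF=\{f_\alpha\}_{x^\alpha\in M}$ with $\supp(f_\alpha-x^\alpha)\subseteq\lambda_\alpha$. It is a \emph{marked basis} if $(\FF)\oplus\langle\cN(J)\rangle=\PP$.
\end{definition}

The RS has \emph{multiplicative variables} if each $\tau_\alpha$ has the form $\TT[\mu_\alpha]$, and \emph{reduced tails} if each $\lambda_\alpha$ lies in $\cN(J)$. It is \emph{homogeneous} if the terms of each $\lambda_\alpha$ have degree $|\alpha|$. Its \emph{degree} is the least $d\geq1$ bounding the degrees of all the terms in $M$ and in the $\lambda_\alpha$. The \emph{S-polynomials} of $\FF$ are the polynomials $(m/x^\alpha)f_\alpha-(m/x^\beta)f_\beta$ with $m=\lcm(x^\alpha,x^\beta)$.

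A reduction step replaces $h$ by $h-cx^\eta f_\alpha$, where $x^\eta\in\tau_\alpha$ and $c\neq0$ is the coefficient of $x^{\eta+\alpha}$ in $h$. A \emph{reduced form} of $h$ is an element of $\langle\cN(J)\rangle$ reached from $h$ by such steps. The RS is \emph{noetherian} if no marked set admits an infinite sequence of steps. It is \emph{weakly noetherian} if it has a noetherian \emph{substructure}, that is, an RS obtained by shrinking the $\tau_\alpha$.

The \emph{graph} of $\JJ$ has vertex set $\TT$ and arrows $x^{\eta+\alpha}\to x^{\eta+\gamma}$ for $x^\eta\in\tau_\alpha$, $x^\gamma\in\lambda_\alpha$. By \cite[Theorem 5.9]{CMR}, \emph{$\JJ$ is noetherian if and only if its graph has no infinite path}. Paths are allowed to repeat vertices.

Let $\JJ$ be weakly noetherian and fix a noetherian substructure. A \emph{strategy} chooses, for each $m\in J$, a head $\sigma(m)$ whose cone in the substructure contains $m$ (compare \cite[Lemma 7.4]{CMR}). Given $\FF$, well-founded recursion defines a linear projection $\rho\colon\PP\to\langle\cN(J)\rangle$ by
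\[
\rho(m)=m\ \text{ if } m\in\cN(J),\qquad \rho(m)=\rho\bigl(m-(m/x^\alpha)f_\alpha\bigr)\ \text{ if }\sigma(m)=x^\alpha .
\]
Then $\rho(h)$ is the reduced form of $h$ obtained by following $\sigma$, and $\ker\rho$ is spanned by the polynomials $(m/x^\alpha)f_\alpha$ with $\sigma(m)=x^\alpha$. In particular $(\FF)+\langle\cN(J)\rangle=\PP$, so
\[
\FF\text{ is a marked basis}\iff(\FF)\cap\langle\cN(J)\rangle=0 .
\]
If the cones of $\JJ$ are disjoint, $\rho(h)$ is the only reduced form of $h$.

\begin{definition}
An integer $t$ is a \emph{control bound} for $\JJ$ if a marked set on $\JJ$ is a marked basis as soon as all the reduced forms of the polynomials $x^\eta f_\alpha$, $|\eta|\leq t$, are zero. We denote the span of these polynomials by $\FF^{(t)}$.
\end{definition}

The condition is always necessary. By \cite[Corollary A.3]{CMR}, every weakly noetherian RS has a control bound.

\begin{lemma}\label{witness}
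Let $\JJ$ be weakly noetherian, and suppose that $\FF^{(t)}\cap\langle\cN(J)\rangle\neq0$ for every marked set $\FF$ which is not a marked basis. Then, for any strategy, $\FF$ is a marked basis if and only if $\rho(x^\eta f_\alpha)=0$ whenever $|\eta|\leq t$. In particular $t$ is a control bound.
\end{lemma}

\begin{proof}
The map $\rho$ is linear, fixes $\langle\cN(J)\rangle$ pointwise, and sends $(\FF)$ into $(\FF)\cap\langle\cN(J)\rangle$.
\end{proof}

\begin{remark}\label{more}
We can pass from $n$ to $n+1$ variables by adding $x_{n+1}$ to $M$ and to $\FF$, with empty tail set and all variables multiplicative, and leaving the other cones as they are. This changes neither $\cN(J)$ nor the quotient by $(\FF)$. It preserves noetherianity, homogeneity, disjoint cones, multiplicative variables and reduced tails. The new S-polynomials are multiples of $x_{n+1}$ and reduce to $0$.
\end{remark}

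\section{S-polynomials}\label{secS}

\begin{proposition}\label{one}
Let $\FF$ be a marked set on a weakly noetherian RS in one variable. If all the reduced forms of its S-polynomials are zero, then $\FF$ is a marked basis.
\end{proposition}

\begin{proof}
The cones of a noetherian substructure are intervals of exponents. Choose a minimal subfamily covering $J$, with heads $x^{a_1},\dots,x^{a_k}$, $a_1<\dots<a_k$, and marked polynomials $f_1,\dots,f_k$. Set $a_{k+1}=\infty$. By minimality the $i$-th interval contains $[a_i,a_{i+1})$, and we take the strategy which uses $f_i$ there.

Then $V=\ker\rho$ is spanned by the $x^jf_i$ with $j<a_{i+1}-a_i$. Since $V$ contains the S-polynomials $x^{a_{i+1}-a_i}f_i-f_{i+1}$, it is an ideal. Any other $f\in\FF$ has a head $x^a$ with $a\geq a_1$, and $f-x^{a-a_1}f_1\in V$. Hence $V=(\FF)$.
\end{proof}

\begin{theorem}\label{counter}
For every $n\geq2$ and every field there are a noetherian RS with disjoint cones and a marked set on it which is not a marked basis, although all its S-polynomials reduce to $0$. Moreover the RS is homogeneous with reduced tails, $M$ is the minimal basis of $J$, and $\cN(J)$ is finite.
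\end{theorem}

\begin{proof}
By Remark \ref{more} we may work in $A[x,y]$. In the following table the head is written first, the tail set consists of the other term if there is one, and $C_k$ is the set of terms $x^iy^j$ satisfying the given conditions.
\[
\begin{array}{l|ll}
\text{marked polynomial}&\text{cone}&\\ \hline
f_1=x^{11}-x^7y^4 & C_1:\ i\geq11, & j\leq2\\
f_2=x^{10}y^3 & C_2:\ i\geq10, & 3\leq j\leq6\\
f_3=x^6y^5-y^{11} & C_3:\ 6\leq i\leq9, & 5\leq j\leq6\\
f_4=x^5y^7 & C_4:\ i\geq5, & j\geq7\\
f_5=xy^{11}-x^4y^8 & C_5:\ 1\leq i\leq4, & j\geq11\\
f_6=y^{12}-x^{10}y^2 & C_6:\ i=0, & j\geq12
\end{array}
\]
The cones partition $J$, and $\cN(J)$ consists of the divisors of
\[
x^{10}y^2,\quad x^9y^4,\quad x^5y^6,\quad x^4y^{10},\quad y^{11}.
\]
So the tails are reduced and $J$ contains every term of degree at least $15$.

No arrow starts in $C_2$ or $C_4$. The arrows which do not end in $\cN(J)$ go from $C_1$ to $C_2\cup C_3$, from $C_3$ to $C_5\cup C_6$, from $C_5$ to $C_4\cup C_5$, or from $C_6$ to $C_2\cup C_4$. An arrow inside $C_5$ raises $i$ from $1$ to $4$ and cannot be followed by another one inside $C_5$. Hence the RS is noetherian.

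If two polynomials belong to different pairs among $\{f_1,f_2\}$, $\{f_3,f_4\}$, $\{f_5,f_6\}$, the least common multiple of their heads is divisible by $x^{10}y^5$ or by $x^5y^{11}$. Their S-polynomial is then homogeneous of degree at least $15$, and reduces to $0$. For the three remaining ones we have
\begin{align*}
xf_2-y^3f_1&=x^7y^7\to0,\\
xf_4-y^2f_3&=y^{13}\to x^{10}y^3\to0,\\
yf_5-xf_6&=x^{11}y^2-x^4y^9\to x^7y^6-x^4y^9\to xy^{12}-x^4y^9\to0.
\end{align*}
However $xyf_6-y^2f_5+xf_2=x^4y^{10}\in\cN(J)$, so $\FF$ is not a marked basis.
\end{proof}

\section{Effective controls: two variables and the zero-dimensional case}\label{sectwo}

The marking in Theorem \ref{counter} does not come from a term order. Nevertheless, in two variables a term order always governs the common factor of the marked polynomials. We obtain it by linear programming duality, as in \cite{RS}; the new point is to control the reduction near the two axes.

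For $w=(w_1,w_2)\in\mathbb R_{>0}^2$, the \emph{weight} of $x^iy^j$ is $w_1i+w_2j$.

\begin{proposition}\label{gcd}
Let $\FF$ be a marked set on a weakly noetherian RS of degree $d$ in $A[x,y]$, and let $g=\gcd(\FF)$, $u=\gcd(M)$. There is $w$ with $1\leq w_1,w_2\leq d+1$ such that $g$ has a unique term $\ell$ of maximal weight, and $\ell$ divides $u$.
\end{proposition}

\begin{proof}
Enumerate $M$ and let $\sigma(m)$ be the first head whose cone, in a fixed noetherian substructure, contains $m$. In this proof paths use only the arrows selected by $\sigma$. Each arrow changes each exponent by at most $d$. By Dickson's Lemma there is $\delta\geq d$ such that membership of $x^iy^j$ in each cone, and hence $\sigma(x^iy^j)$, depends only on $\min(i,\delta)$ and $\min(j,\delta)$. Set
\[
X=\{x^iy^j:j<\delta\},\qquad Y=\{x^iy^j:i<\delta\}.
\]

Outside $X\cup Y$ the strategy takes a single value $x^\alpha$; let $\Delta=\{\gamma-\alpha:x^\gamma\in\lambda_\alpha\}$. No nonempty sum of elements of $\Delta$, with repetitions allowed, lies in $\NN^2$. Otherwise, starting far enough from the axes, we could repeat the corresponding arrows forever. By Gordan's theorem of the alternative there are $w\in\mathbb R^2_{>0}$ and $\varepsilon>0$ such that every arrow starting outside $X\cup Y$ lowers the weight by at least $\varepsilon$. After a small perturbation, distinct terms have distinct weights. Let $\ell=x^py^q$ be the heaviest term of $g$ and write $u=x^ay^b$. Set $s=d(w_1+w_2)$ and $C=(\delta+d)s$.

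\smallskip
\emph{Claim 1. Along a path avoiding $X$, the weight never exceeds its initial value by more than $C$.}

Call a vertex other than the first a \emph{record} if it is heavier than all the previous ones. The arrow leading to a record starts in $Y$, so the exponent of $x$ in a record is less than $\delta+d$. Suppose two records have the same exponent of $x$. Then the later is $y^k$ times the earlier, with $k>0$. Outside $X$ the strategy is invariant under multiplication by $y$, so the translates by $1,y^k,y^{2k},\dots$ of the segment between them form an infinite path, which is impossible. Hence there are at most $\delta+d$ records, and each raises the maximum by at most $s$.

\smallskip
\emph{Claim 2. Fix $B>0$. If $H$ is large enough, every path which starts in $Y$ with weight at most $H$, and whose vertices all have weight greater than $H-B$, avoids $X$.}

For large $H$ no vertex of the path lies in the finite set $X\cap Y$. Suppose that the path meets $X$, and cut it at its first vertex in $X$. By Claim 1 all its weights lie in $(H-B,H+C+s]$. From the last visit to $Y$ onwards, the exponent of $x$ grows from less than $\delta$ to more than $(H-B-\delta w_2)/w_1$. The number of arrows needed for this tends to infinity with $H$, and all of them but the first lower the weight by at least $\varepsilon$. For large $H$ this cannot happen within an interval of length $B+C+s$.

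\smallskip
Take $B$ and $H$ as in Claim 2, and let $W$ be the span of the terms of weight at most $H-B$. Consider the terms $x^iy^j$ with $i<p$ and weight in $(H-B,H]$. They lie in $Y$, because $p\leq d$. They are linearly independent modulo $(g)+W$, because the heaviest term of a nonzero multiple of $g$ is divisible by $\ell$.

Reduce them according to $\sigma$, leaving the terms of $W$ untouched. By the two claims, each of them is congruent modulo $(g)+W$ to a combination of terms of $\cN(J)\setminus X$ with weight in $(H-B,H+C]$. Since $M$ contains a term $x^ay^{j_0}$ with $j_0\leq\delta$, the exponent of $x$ in a term of $\cN(J)\setminus X$ is less than $a$. Counting dimensions gives
\[
p\Bigl(\frac B{w_2}-1\Bigr)\leq a\Bigl(\frac{B+C}{w_2}+1\Bigr).
\]
As $B$ is arbitrary, $p\leq a$. Exchanging the roles of the variables gives $q\leq b$.

Finally, rescale $w$ so that its smaller entry is $1$. If the other entry exceeds $d+1$, replace it by $d+1$. This does not change the order of the terms of degree at most $d$, which is lexicographic in both cases.
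\end{proof}

The next estimate is a standard consequence of B\'ezout's Theorem.

\begin{lemma}\label{cofactors}
Let $I'\subseteq\PP=A[x,y]$ be generated by nonzero polynomials $f'_i$ of degree at most $d$ without a common factor. Then $\dim_A\PP/I'\leq d^2$, and every $h\in I'$ is a linear combination of polynomials $x^\eta f'_i$ with $|\eta|\leq\max(\deg h,\,d^2+d)+d^2$.
\end{lemma}

\begin{proof}
Both statements can be checked after extending the field, so let $A$ be infinite. Then two suitable nonzero linear combinations $p,q$ of the $f'_i$ are coprime, and $\dim_A\PP/(p,q)\leq d^2$. The images in $I'/(p,q)$ of the spaces $\langle x^\eta f'_i:|\eta|\leq t\rangle$ grow strictly with $t$ until they fill it, so they fill it for $t=d^2$. It remains to show that every $h\in(p,q)$ has cofactors of degree at most $\deg h+d^2$.

This is clear if $p$ or $q$ is constant. Otherwise homogenize with a variable $z$, obtaining $\tilde p,\tilde q,\tilde h$. The complete intersection $(\tilde p,\tilde q)$ is unmixed and contains $z^k\tilde h$ for some $k$. A primary component whose radical does not contain $z$ contains $\tilde h$. Each of the others contains $z^{d^2}$, since its length is at most $d^2$. Hence $z^{d^2}\tilde h\in(\tilde p,\tilde q)$.
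\end{proof}

\begin{theorem}\label{two}
Let $\FF$ be a marked set on a weakly noetherian RS of degree $d$ in $A[x,y]$. Let $g=\gcd(\FF)$, $u=\gcd(M)$, $t=d^3+2d^2$, and fix any strategy. The following are equivalent:
\begin{enumerate}[i)]
\item $\FF$ is a marked basis;
\item $u\in\supp(g)$ and $\dim_A\PP/((\FF):g)=\#\cN(J:u)$;
\item $\FF^{(t)}\cap\langle\cN(J)\rangle=0$;
\item $\rho(x^\eta f_\alpha)=0$ for all $x^\alpha\in M$ and $|\eta|\leq t$.
\end{enumerate}
In particular $d^3+2d^2$ is a control bound.
\end{theorem}

\begin{proof}
Write $(\FF)=gI'$, where $I'$ is generated by the $f_\alpha/g$, and take $w,\ell$ from Proposition \ref{gcd}. Let $O=\cN(J:\ell)$ be the order ideal of the terms $m$ with $m\ell\in\cN(J)$. For $m\in O$, division by $g$ gives
\[
m\ell=gh_m+r_m ,
\]
where no term of $r_m$ is divisible by $\ell$ and no term of $h_m$ is heavier than $m$. Thus $\deg h_m\leq(d+1)\deg m$. Since $\ell$ divides $u$, we have $r_m\in\langle\cN(J)\rangle$. Every nonzero multiple of $g$ has a term divisible by $\ell$, so the polynomials $gh_m=m\ell-r_m$, $m\in O$, form a basis of $V=(g)\cap\langle\cN(J)\rangle$.

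The natural map $V\to(g)/(\FF)\cong\PP/I'$ is onto, because $\rho$ sends $(g)$ into $V$. Its kernel is $(\FF)\cap\langle\cN(J)\rangle$, and its target has dimension at most $d^2$. So i) is equivalent to $\#O=\dim_A\PP/I'$. The set $O$ is finite only if $\ell=u$. As $\ell$ divides $u$ and is the heaviest term of $g$, we have $\ell=u$ if and only if $u\in\supp(g)$. This proves i) $\Leftrightarrow$ ii).

Suppose now that the kernel is nonzero. Either all the terms of $O$ have degree at most $d^2$, or the order ideal $O$ contains at least $d^2+1$ terms of degree at most $d^2$. In both cases some nontrivial combination $gh$ of the $gh_m$ with $\deg m\leq d^2$ lies in the kernel. Then $h\in I'$ and $\deg h\leq d^3+d^2$, so $gh\in\FF^{(t)}$ by Lemma \ref{cofactors}. This proves iii) $\Rightarrow$ i). The converse is obvious, and i) $\Leftrightarrow$ iv) follows from Lemma \ref{witness}.
\end{proof}

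Conditions ii) and iii) can be tested without knowing a noetherian substructure.

For the zero-dimensional case we use Hermann's bound \cite{Her}, in the form given in \cite{Asc}: if $h\in(f_1,\dots,f_s)\subseteq\PP$ and all these polynomials have degree at most $e$, then $h$ has cofactors of degree at most $(2e)^{2^n}$.

\begin{proposition}\label{zero}
A weakly noetherian RS of degree $d$ in $n$ variables with $\cN(J)$ finite has the control bound $(2nd)^{2^n}$.
\end{proposition}

\begin{proof}
The ideal $J$ contains every $x_i^d$, so the elements of $\langle\cN(J)\rangle$ have degree less than $nd$. Apply Hermann's bound and Lemma \ref{witness}.
\end{proof}

\section{Undecidability I: counter machines and modules}\label{secmod}

From now on all computations take place over a prime field. This is no restriction, since being a marked basis is unaffected by extending the field. We write $R=A[x,y]$.

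We first encode a machine by a forest with distinguished vertices, called exits. Every tree will contain an exit, which will make the reduction noetherian. Some tree will contain two exits exactly when the machine halts.

\begin{definition}
Take a finite set $\Lambda$ of \emph{lines}, with an integer $k_a\geq1$ for each $a\in\Lambda$. The module $Q=\bigoplus_{a\in\Lambda}R/(y-x^{k_a})$ has an $A$-basis of \emph{vertices} $[a,\nu]$, $\nu\geq1$, where $[a,\nu]$ is the class of $x^{\nu-1}$ in the summand $a$. Thus
\[
x[a,\nu]=[a,\nu+1],\qquad y[a,\nu]=[a,\nu+k_a].
\]
A \emph{periodic graph} on these vertices is given by a finite set $E$ of triples $e=(p_e,q_e,\xi_e)$, where $\xi_e\in\{x,y\}$, $p_e$ is a vertex, and $q_e$ is either a vertex on another line or $0$. For each $j\geq0$ the triple $e$ gives an \emph{edge} joining $\xi_e^jp_e$ and $\xi_e^jq_e$ if $q_e\neq0$, and an \emph{exit} at $\xi_e^jp_e$ if $q_e=0$.
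\end{definition}

A \emph{two-counter machine} has counters $c_1,c_2\in\NN$ and finitely many states, among which an initial state $a_0$ and a halting state. Each non-halting state carries an instruction of the form ``increase $c_i$ and go to $a'$'' or ``if $c_i>0$ decrease it and go to $a'$, otherwise go to $a''$''. It is undecidable whether such a machine, started at $a_0$ with $c_1=c_2=0$, halts \cite[Chapter 14]{Min}.

\begin{lemma}\label{forest}
From a two-counter machine one can compute a periodic graph whose connected components are finite trees, each with at least one exit. Every component has exactly one exit if and only if the machine does not halt.
\end{lemma}

\begin{proof}
Add a state $a_\infty$ and two counters $c_3,c_4$. The \emph{mass} of a configuration $(a;c_1,c_2,c_3,c_4)$ is $c_1+c_2+c_3+c_4$. Its successor is defined as follows.
\begin{itemize}
\item If $a\neq a_\infty$ and $c_3=0$, go to $a_\infty$.
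\item If $a\neq a_\infty$ is not halting and $c_3>0$, execute the instruction of $a$, decrease $c_3$ by $1$, and add $0$, $1$ or $2$ to $c_4$ so as to preserve the mass.
\item If $a$ is the halting state and $c_3>0$, decrease $c_3$ by $1$ and go to $a_\infty$.
\item If $a=a_\infty$, move one unit from the first nonzero counter among $c_1,c_2,c_3$ to $c_4$.
\end{itemize}
The only configurations without a successor are $r_m=(a_\infty;0,0,0,m)$. Every configuration leads to one of them, since $c_3$ decreases until $a_\infty$ is entered and $c_1+c_2+c_3$ decreases afterwards. Only the third case changes the mass; it lowers it by $1$ and occurs at most once in a run. Hence, joining each configuration to its successor, we obtain one finite tree for each $r_m$.

Put an exit at each configuration $(a_0;0,0,j,0)$. Let $H\leq\infty$ be the number of instructions which the machine executes before halting. The $j$-th exit leads to $r_j$ if $j\leq H$, and to $r_{j-1}$ if $j>H$. So the tree of $r_m$ has one exit if $m\neq H$, and two if $m=H$.

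We now make this forest periodic. Take one line for each state, with $k_a=210$. Let $[a,\nu]$ stand for $(a;c_1,c_2,c_3,c_4)$ when $\nu=2^{c_1}3^{c_2}5^{c_3}7^{c_4}\nu_0$ with $\nu_0$ prime to $210$. This gives one copy of the forest for each $\nu_0$. The exits are given by the triples $([a_0,i],0,y)$ with $1\leq i\leq210$ and $i$ prime to $42$.

Whether $[a,\nu]$ has a successor depends only on $a$ and on the residue $i\in\{1,\dots,210\}$ of $\nu$. If it has one, this is $[a',\theta\nu]$, where the state $a'$ and the positive rational number $\theta$ also depend only on $(a,i)$. Both $\theta i$ and $210\theta$ are integers. For each such pair add a new line $b=b(a,i)$ with $k_b=210\theta$, and the triples
\[
([a,i],[b,\theta i],y),\qquad([b,1],[a',1],x).
\]
The first joins $[a,\nu]$ to $[b,\theta\nu]$ for all $\nu\equiv i \pmod{210}$. The second joins $[b,\nu]$ to $[a',\nu]$ for all $\nu$. The resulting periodic graph is obtained from the copies of the forest by subdividing every edge once and attaching finitely many leaves to every vertex. So it has the required properties.
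\end{proof}

The \emph{terms} of a free $R$-module with a fixed basis are the products of a term of $R$ by a basis element.

\begin{definition}
Let $L$ be a free $R$-module with a finite basis, and let $U$ be a submodule, given by generators together with a nonzero $G\in R$ such that $GL\subseteq U$. A \emph{rule} is a triple $(u,\mu,f)$, where $f\in U$, $u$ is a term with coefficient $1$ in $f$, and $\mu\subseteq\{x,y\}$. We also write it as $u\mapsto u-f$. Its cone is $\TT[\mu]u$, and its arrows are $mu\to mv$ for $m\in\TT[\mu]$, $v\in\supp(f-u)$.

A \emph{marked presentation} $(L,U,\RR)$ is given by a finite set $\RR$ of rules such that
\begin{itemize}
\item the cones are disjoint, and their union is closed under multiplication by $x,y$ and contains a multiple of each basis element;
\item the arrows form no infinite path.
\end{itemize}
Let $\cN(\RR)$ be the set of terms outside the cones. The presentation is \emph{exact} if $U\cap\langle\cN(\RR)\rangle=0$.
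\end{definition}

As in Section \ref{secnot}, we always have $U+\langle\cN(\RR)\rangle=L$.

\begin{proposition}\label{module}
From a two-counter machine one can compute a marked presentation which is exact if and only if the machine does not halt.
\end{proposition}

\begin{proof}
Take the graph of Lemma \ref{forest}. The reduction will walk around a tree until it meets an exit, recording the edges it crosses.

\smallskip
\emph{The walk.} For $e\in E$ let $e^+=(p_e,q_e,\xi_e)$ and, if $q_e\neq0$, let $e^-=(q_e,p_e,\xi_e)$. Let $\Omega$ be the set of these \emph{directions}. Write $\bar\omega$ for the direction opposite to $\omega$, when it exists, and fix a permutation $\kappa$ of $\Omega$ consisting of a single cycle. A direction $\omega=(p,q,\xi)$ is \emph{available} at a vertex $v$ if $v=\xi^jp$ for some $j\geq0$, necessarily unique. From a pair $(v,\omega)$ the walk
\begin{itemize}
\item moves to $(v,\kappa\omega)$ if $\omega$ is not available at $v$;
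\item moves to $(\xi^jq,\kappa\bar\omega)$ if $v=\xi^jp$ and $q\neq0$;
\item stops if $v=\xi^jp$ and $q=0$.
\end{itemize}

Every walk stops. Indeed, if exits are treated as unavailable, the walk runs cyclically through all the pairs $(v,\omega)$ with $v$ in a given finite tree. This is clear for a single vertex, and follows in general by removing a leaf. Namely, if $\omega$ leads from $v$ to the leaf, the walk goes from $(v,\omega)$ through all the pairs at the leaf and returns to $(v,\kappa\omega)$, as if $\omega$ had not been available at $v$. Since each tree has an exit, the assertion follows.

\smallskip
\emph{The module.} Let $L$ have the basis $E\cup\{s_{a,\omega}:a\in\Lambda,\ \omega\in\Omega\}$, and let $U$ be the kernel of
\[
\phi\colon L\to Q,\qquad\phi(e)=p_e-q_e,\qquad\phi(s_{a,\omega})=[a,1].
\]
For a vertex $v=[a,\nu]$ put $v^\omega=x^{\nu-1}s_{a,\omega}$, so that $\phi(v^\omega)=v$, and put $0^\omega=0$. Fix $\omega_0\in\Omega$. Then $U$ is generated by the elements
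\[
e-p_e^{\omega_0}+q_e^{\omega_0},\qquad s_{a,\omega}-s_{a,\omega_0},\qquad(y-x^{k_a})s_{a,\omega_0},
\]
and we can take $G=\prod_a(y-x^{k_a})$.

\smallskip
\emph{The rules.} Those in (a) and (b) have $\mu=\{x,y\}$.
\begin{enumerate}[(a)]
\item For $e\in E$, let $\zeta$ be the variable other than $\xi_e$, and set $\zeta e\mapsto\zeta(p_e^{\omega_0}-q_e^{\omega_0})$.
\item For $a\in\Lambda$ and $\omega=(p,q,\xi)$, set $ys_{a,\omega}\mapsto x^{k_a}s_{a,\omega}$ if $\xi=x$, and $x^{k_a}s_{a,\omega}\mapsto ys_{a,\omega}$ if $\xi=y$.
\item For $\omega=e^\pm=(p,q,\xi)$ and a term $ms_{a,\omega}$ outside the cone of (b), let $v=m[a,1]$ and set
\[
ms_{a,\omega}\mapsto
\begin{cases}
ms_{a,\kappa\omega}&\text{if $\omega$ is not available at $v$},\\
\pm\xi^je+\xi^jq^{\kappa\bar\omega}&\text{if $v=\xi^jp$ and $q\neq0$},\\
\xi^je&\text{if $v=\xi^jp$ and $q=0$}.
\end{cases}
\]
\end{enumerate}
In each case the two sides have the same image under $\phi$.

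Item (c) amounts to finitely many rules. For fixed $a,\omega$, the terms $m$ in question form the ray $\TT[x]$ if $\xi=x$, and the rays $x^i\TT[y]$, $i<k_a$, if $\xi=y$. If $\omega$ is never available along a ray, one rule with $\mu=\{\xi\}$ covers that ray. Otherwise $\omega$ is available exactly from the term with $v=p$ onwards. We then use one rule with $\mu=\{\xi\}$ at that term, and one rule with $\mu=\emptyset$ for each earlier term.

The cones are disjoint and $\cN(\RR)=\{\xi_e^je:e\in E,\ j\geq0\}$, so their union has the required properties. Associate to each term $ms_{a,\omega}$ the pair $(m[a,1],\omega)$. An arrow of type (a) can only be the first arrow of a path. Arrows of type (b) preserve the pair, and only finitely many of them can be consecutive. An arrow of type (c) either ends in $\cN(\RR)$ or performs one move of the walk. Hence there is no infinite path.

\smallskip
\emph{Exactness.} The presentation is exact if and only if the vectors $\xi_e^j(p_e-q_e)$, one for each edge and each exit, are linearly independent in $Q$. A tree with $k$ vertices and $l\geq1$ exits contributes $k-1+l$ vectors, and these span the $k$-dimensional space on its vertices. So exactness means that $l=1$ for every tree.
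\end{proof}

\section{Undecidability II: three variables}\label{secthree}

We now absorb the whole basis of $L$ into a single new variable. The first step is to realize any list of vectors by powers of this variable.

\begin{lemma}\label{window}
Let $v_1,\dots,v_s\in R^r$ and $D=rs$. One can compute a monic $p\in R[Z]$ of degree $D$ and an $R$-linear map $\pi\colon R[Z]\to R^r$ such that
\[
\pi(Z^{D+(i-1)r})=v_i\quad(1\leq i\leq s),\qquad\ker\pi=(p)\oplus\bigoplus_{j<D-r}RZ^j .
\]
\end{lemma}

\begin{proof}
Set $h_j=0$ for $0\leq j<D-1$ and $h_{D-1}=1$. Let $h_D,\dots,h_{2D-1}$ be the entries of $v_1,\dots,v_s$, written in succession. For $j=0,\dots,D-1$ the equations
\[
h_{j+D}+p_1h_{j+D-1}+\dots+p_Dh_j=0
\]
form a unitriangular system in $p_1,\dots,p_D$. Solve it in $R$, set $p=Z^D+p_1Z^{D-1}+\dots+p_D$, and use the same equations for $j\geq D$ to continue the sequence.

Define $\pi(Z^j)=(h_j,\dots,h_{j+r-1})$. This map takes the prescribed values, and it vanishes on $(p)$ and on $Z^j$ for $j<D-r$. The images of $Z^{D-1},\dots,Z^{D-r}$ are the rows of a unitriangular matrix, so they form a basis of $R^r$. The description of the kernel follows.
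\end{proof}

\begin{proposition}\label{monogenic}
From a marked presentation $(L,U,\RR)$ one can compute a monic $p\in R[Z]$, of some degree $D\geq1$, and a marked presentation $(L',U',\RR')$ with
\[
L'=\bigoplus_{j<2D}RZ^j,\qquad U'=L'\cap(p,G)R[Z],
\]
which is exact if and only if $(L,U,\RR)$ is exact.
\end{proposition}

\begin{proof}
Write $L=R^r$ and apply Lemma \ref{window} to the list formed by the basis of $L$ followed by the generators of $U$. The module $U'$ is generated by the $Z^jp$ and $GZ^j$ with $j<D$, and it contains $GL'$.

Split the basis of $L'$ into three parts, so that $L'=L_0\oplus L_1\oplus L_2$. The basis of $L_0$ consists of the $Z^j$ with $j<D-r$ and of the powers which the lemma assigns to the generators of $U$. The basis of $L_1$ consists of the powers assigned to the basis of $L$. The other powers form the basis of $L_2$. Thus $\pi(L_0)=U$, and $\pi$ identifies $L_1$ with $L$. Let $U_i$ be the projection to $L_i$ of $U'\cap(L_0\oplus\dots\oplus L_i)$.

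We claim that $U_1=U$. If $a_0+a_1\in U'$ with $a_i\in L_i$, then $\pi(a_0)+\pi(a_1)\in GL\subseteq U$, so $\pi(a_1)\in U$. Conversely, if $\pi(a_1)\in U$, there is $a_0\in L_0$ with $a_0+a_1\in\ker\pi$. Changing $a_0$ by a combination of the $Z^j$, $j<D-r$, we obtain $a_0+a_1\in(p)$. This proves the claim.

Put $\RR_1=\RR$. For $i=0,2$ compute a Gr\"obner basis of $U_i$ and decompose the set of leading terms of $U_i$ into finitely many disjoint cones $\TT[\mu]u$, as in \cite{Jan}. For each cone choose a monic element of $U_i$ with leading term $u$. Since $GL_i\subseteq U_i$, this gives an exact marked presentation $(L_i,U_i,\RR_i)$.

Lift the element $f$ of each rule of $\RR_i$ to $U'\cap(L_0\oplus\dots\oplus L_i)$, keeping $u$ and $\mu$, and let $\RR'$ be the set of all lifted rules. The new arrows lower the index $i$, so there is no infinite path. Hence $(L',U',\RR')$ is a marked presentation, with $\cN(\RR')=\bigcup_i\cN(\RR_i)$.

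Suppose that $\RR$ is exact, and let $a_0+a_1+a_2\in U'\cap\langle\cN(\RR')\rangle$. The exactness of $\RR_2,\RR_1,\RR_0$ gives in turn $a_2=0$, $a_1=0$, $a_0=0$. Conversely, a nonzero $a_1\in U\cap\langle\cN(\RR)\rangle$ lifts to some $a_0+a_1\in U'$, and modulo $U_0$ we can take $a_0\in\langle\cN(\RR_0)\rangle$. Then $\RR'$ is not exact.
\end{proof}

The set $\cN(\RR')$ need not be an order ideal with respect to $Z$. A monomial substitution will repair this.

\begin{theorem}\label{main}
Fix a field $A$ and $n\geq3$. There is an algorithm which, given a two-counter machine, produces an RS $\JJ$ in $n$ variables and a marked set $\FF$ on it, with coefficients in the prime field, such that
\begin{enumerate}[i)]
\item $\JJ$ is noetherian, with disjoint cones and multiplicative variables, and $\PP/(J)$ has Krull dimension one;
\item $\FF$ is a marked basis if and only if the machine does not halt.
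\end{enumerate}
Hence it is undecidable whether a marked set on an RS satisfying i) is a marked basis.
\end{theorem}

\begin{proof}
By Remark \ref{more} we may take $\PP=R[z]$. Let $(L',U',\RR')$ be obtained from Propositions \ref{module} and \ref{monogenic}, and let $J'$ be the union of its cones. Put $l=2D-1$ and $p_*=Z^Dp$. Choose $t=(xy)^k$, $k\geq1$, such that $tZ^j\in J'$ for all $j\leq l$. Define
\[
\iota\colon L'\to\PP,\quad\iota(h)=t^lh(z/t),\qquad\qquad f_*=t^{l+1}p_*(z/t).
\]
The map $\iota$ is $R$-linear and injective, and sends terms to terms. The polynomial $f_*$ is monic of degree $l+1$ in $z$.

\smallskip
\emph{The structure.} Let $\FF$ consist of $f_*$, with head $z^{l+1}$ and all variables multiplicative, and of the polynomials $\iota(f)$ for $(u,\mu,f)\in\RR'$, with head $\iota(u)$ and multiplicative variables $\mu$. As tail sets take the supports of the tails. The cones are disjoint, with union
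\[
J=\iota(J')\cup z^{l+1}\TT .
\]
This set is closed under multiplication by $x$ and $y$. It is also closed under multiplication by $z$: for a term $m$ of $R$ we have $z\,\iota(mZ^j)=\iota(tmZ^{j+1})\in\iota(J')$ if $j<l$, while $z\,\iota(mZ^l)=mz^{l+1}$. So $J$ is the semigroup ideal generated by the heads. It contains $t^{l+1}$ and $z^{l+1}$ and is contained in $(t,z)$. Therefore its radical is $(xy,z)$, of dimension one.

The arrows of $f_*$ lower the degree in $z$. All other arrows are images of arrows of $\RR'$, and they end in degree at most $l$ in $z$. So there is no infinite path. In particular no tail meets the cone of its own head, since an arrow $u\to mu$ with $m\in\TT[\mu]$ could be iterated. We have thus defined an RS satisfying i).

\smallskip
\emph{The ideal.} Let $I=\iota(U')+f_*\PP$. If $h\in U'$ and $h_l$ is its coefficient of $Z^l$, then $Zh-h_lp_*\in U'$ and
\[
z\,\iota(h)=h_lf_*+t\,\iota(Zh-h_lp_*).
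\]
Hence $I$ is an ideal, and it contains $\FF$. Its elements of degree at most $l$ in $z$ are those of $\iota(U')$. A term $u$ of $L'$ satisfies $\iota(u)\in J$ if and only if $u\in J'$. Therefore
\[
I\cap\langle\cN(J)\rangle=\iota\bigl(U'\cap\langle\cN(\RR')\rangle\bigr),
\]
and this space is zero if and only if the machine does not halt.

The ideal $I$ is generated by $f_*$ and by the images of the generators of $U'$. Compute the reduced forms of these finitely many polynomials. If they all vanish, then $I=(\FF)$, and we output $\JJ$ and $\FF$. Otherwise we have found a nonzero element of $I\cap\langle\cN(J)\rangle$, so the machine halts. In that case we output the marked set $\{z,\ xy,\ x^2y-1\}$, with heads $z,xy,x^2y$ and multiplicative variables $\{x,y,z\}$, $\{y\}$, $\{x,y\}$. It satisfies i), and it is not a marked basis because it generates the unit ideal.
\end{proof}

\begin{corollary}\label{nobound}
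Let $n\geq3$, and consider the RSs satisfying i) of Theorem \ref{main}.
\begin{enumerate}[i)]
\item No algorithm computes a control bound from the RS. In particular no computable function of the degree is a control bound for all of them.
\item No algorithm computes from the RS a finite system of equations, in the coefficients of the tails, defining its marked bases.
\item For some of them the S-polynomials do not suffice to recognize marked bases.
\end{enumerate}
\end{corollary}

\begin{proof}
Over these RSs reduced forms are unique and computable. So the failure of any of the three statements would allow us to decide whether a marked set is a marked basis.
\end{proof}

\begin{remark}
Thus the schemes which represent the marked bases in \cite[Appendix A]{CMR} cannot be computed in general. Likewise, the degree bounds recalled at the end of that appendix cannot serve as control bounds for all noetherian RSs.

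Theorem \ref{main} fails in two variables by Theorem \ref{two}, and in dimension zero by Proposition \ref{zero}. It also fails for homogeneous RSs, where it is enough to compare the Hilbert series of $(\FF)$ and of $(J)$.
\end{remark}

\section{Reduced tails}\label{secred}

In the applications to Hilbert schemes the tails are usually reduced, and $M$ is often the minimal basis of $J$, as in \cite{CR}. These restrictions do not restore decidability if the number of variables is part of the input.

\begin{theorem}\label{reduced}
It is undecidable whether a marked set is a marked basis, even on noetherian RSs with disjoint cones and reduced tails in which $M$ is the minimal basis of $J$.
\end{theorem}

\begin{proof}
Let $(u_i,\mu_i,f_i)$, $1\leq i\leq k$, be the rules constructed in Proposition \ref{module}. If a generator of $U$ has a nonzero reduced form, the machine halts and we output the example of Theorem \ref{counter}. So we may assume $U=\sum_iRf_i$. Each $u_i$ is the leading term of $f_i$ for some term order on $L$ depending on $i$. This is clear for the rules (b), and in the rules (a) and (c) the basis element of the head does not occur in the tail.

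Regard the basis $\mathcal B$ of $L$ as a set of variables. Let $\PP=A[x,y,\mathcal B,z_1,\dots,z_k]$ and $\hat z_i=\prod_{j\neq i}z_j$. The marked set $\FF$ consists of the products $bb'$, for $b,b'\in\mathcal B$, and of the polynomials $\hat z_if_i$ with heads $\hat z_iu_i$. The tail sets are the supports of the tails. No head divides another head or a term of a tail.

Enumerate the products $bb'$, and assign each term of degree at least two in $\mathcal B$ to the cone of the first product dividing it. To $\hat z_iu_i$ assign the order ideal
\[
\TT[\{x,y\}\cup\{z_j:j\neq i\}]\ \cup\ \TT[\mu_i\cup\{z_1,\dots,z_k\}].
\]
The part of $\PP$ of degree one in $\mathcal B$ is the direct sum of the spaces $z^\eta L$. Each of them is preserved by reduction, and $(\FF)$ is homogeneous for the degrees in $\mathcal B,z_1,\dots,z_k$. There are three cases.
\begin{itemize}
\item If at least two of the $z_j$ are missing from $z^\eta$, then $z^\eta L$ contains no term of $J$ and no nonzero element of $(\FF)$.
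\item If only $z_i$ is missing, then $(\FF)\cap z^\eta L=z^\eta Rf_i$, and the reduction is the ordinary division by $f_i$. It terminates, and no nonzero element of $z^\eta Rf_i$ is supported on $\cN(J)$.
\item If none is missing, then $(\FF)\cap z^\eta L=z^\eta U$, and the cones and arrows are those of $\RR$.
\end{itemize}
So the cones partition $J$ and the RS is noetherian. The ideal $(\FF)$ is zero in degree zero in $\mathcal B$, and $\cN(J)$ is empty in degrees at least two. Hence $\FF$ is a marked basis if and only if $(L,U,\RR)$ is exact.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{reduced} holds in three variables, nor whether the exponent $3$ in Theorem \ref{two} can be lowered.
\end{remark}

\end{document}
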